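\documentclass[letterpaper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\tw}{\mathbf{tw}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\twdel}{\textsc{Weighted Treewidth-$\eta$ Deletion}\xspace}
\newcommand{\planardel}{\textsc{Weighted Planar $\mathcal{F}$-M-Deletion}\xspace}
\newcommand{\fdel}{\textsc{Weighted $\mathcal{F}$-M-Deletion}\xspace}

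\title{Losing Treewidth By Covering With Protrusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \twdel problem asks for a lightest set of vertices whose removal brings the treewidth of a node-weighted graph down to~$\eta$.
A randomized constant-factor approximation for this problem, and for \planardel in general, was given by [Włodarczyk; SODA~'25].
We present a short proof of this theorem, which also makes the algorithm deterministic.

The core of the original argument is the construction of a family of protrusions in which every solution hits a constant fraction of the members.
We show that any near-minimum cover of the edges by protrusions has this property, and that such a cover is produced by a local search with a single rule.
\end{abstract}

\section{Introduction}

Let $\fcal$ be a finite family of graphs.
In the \fdel problem the input is a graph $G$ with positive vertex weights, and the task is to delete a set of vertices, as light as possible, so that no member of $\fcal$ remains as a minor.
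The choices $\fcal=\{K_2\}$ and $\fcal=\{K_3\}$ give the weighted versions of \textsc{Vertex Cover} and \textsc{Feedback Vertex Set}, and both of them have 2-approximations~\cite{BBF99,BE85,BG96}.

\paragraph{Planar minors and treewidth.}
When some graph in $\fcal$ is planar, the problem is called \planardel.
In this case the treewidth of $\fcal$-minor-free graphs is bounded~\cite{GM5}, and we write $\eta(\fcal)$ for the least positive integer that bounds it.
So for $\eta=\eta(\fcal)$ every solution $X$ is a \emph{treewidth-$\eta$ modulator}, meaning that $\tw(G-X)\le\eta$.
Finding a lightest such modulator is the \twdel problem.
It is the special case in which $\fcal$ consists of the forbidden minors for treewidth at most $\eta$~\cite{GM5,GM20}.

\paragraph{Approximation algorithms.}
For unit weights, a randomized constant-factor approximation is due to Fomin, Lokshtanov, Misra, and Saurabh~\cite{FLMS12}, and a deterministic one to Gupta, Lee, Li, Manurangsi, and Włodarczyk~\cite{GLLMW19}.
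For arbitrary weights, Agrawal et al.~\cite{ALMSZ18} achieved a polylogarithmic factor, and constant factors were found for some particular families~\cite{FJP10,KLT21}.
Włodarczyk~\cite{W25} settled the general case with a randomized constant-factor approximation, and asked whether randomness can be avoided.
We know of no other proof of his theorem.

\paragraph{Modulator hitting families.}
An \emph{$s$-protrusion} is a vertex set that induces a graph of treewidth at most $s$ and has at most $s$ vertices with neighbors outside.
Following~\cite{W25}, a non-empty family $\pcal$ of $s$-protrusions is an \emph{$(\eta,s,c)$-modulator hitting family} if each treewidth-$\eta$ modulator intersects at least $|\pcal|/c$ of its members.
The main effort in~\cite{W25} goes into building such a family.
It is assembled from maximal connected pieces, merged pieces, and leftover edges, and it is analyzed by a case distinction that uses important separators.
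Two more tools turn the family into an algorithm: the bounds of Baste, Sau, and Thilikos~\cite{BST23} on representative boundaried graphs, and the optional-stopping theorem.

\subsection{Our results}

We reprove both the structural theorem and the approximation theorem of~\cite{W25} without any of these tools.
The first statement is \cite[Theorem~1.1]{W25}, with the bound on the size of the family improved from $n^{\Oh(\eta)}$ to $n^2$.

\begin{theorem}\label{thm:cover}
Let $\eta\ge1$ and let $G$ be an $n$-vertex graph with $\tw(G)>\eta$.
In time $n^{\Oh(\eta)}$ one can compute an $(\eta,\,3\eta+2,\,2^{\Oh(\eta)})$-modulator hitting family for $G$ with at most $n^2$ members.
\end{theorem}

The second one is \cite[Theorem~1.2]{W25}, with the same running time but with no randomization.

\begin{theorem}\label{thm:apx}
For every finite family $\fcal$ that includes a planar graph, \fdel has a deterministic constant-factor approximation algorithm that runs in time $\Oh_\fcal(n^{\Oh(\eta(\fcal))})$ on $n$-vertex graphs.
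\end{theorem}

If the graphs in $\fcal$ have at most $h$ vertices and $\eta=\eta(\fcal)$, then the factor we obtain is $2^{2^{\Oh(h^2+\eta\log\eta)}}$.
The only algorithms we use as black boxes are a test for bounded treewidth and the optimization form of Courcelle's Theorem.

\section{Techniques}

We keep the plan of~\cite{W25}: find a modulator hitting family, list a few partial solutions in each of its members, and favor a partial solution $Y$ in proportion to $1/w(Y)$.
Below we describe what changes in each step and where the ingredients come from.

\paragraph{Small covers.}
Take a family of protrusions that covers all edges, and suppose that a modulator $X$ intersects only $k$ of them.
The edges outside these $k$ protrusions form a subgraph of $G-X$ that is attached to the rest of the graph in $\Oh(\eta k)$ vertices.
Such a subgraph can be cut into $\Oh(\eta k)$ protrusions, so the whole graph has a cover of size $\Oh(\eta k)$.
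Hence {\bf a cover of nearly minimum size is automatically a modulator hitting family.}
The cutting argument is standard~\cite{FLMS12}, and marking the boundaries of protrusions hit by $X$ is an idea from~\cite{W25}.
There the marks serve to count the protrusions that avoid $X$, which is the hard part of that proof.
We simply discard those protrusions and cover their edges anew.

\paragraph{Local search.}
It remains to approximate the minimum cover, a task in which $X$ plays no role.
Start with $R=V(G)$ and, {\bf whenever a protrusion contains many vertices of $R$, replace them by its boundary.}
The components of $G-R$ and the edges inside $R$ then give a cover.
It is small because any member of any other cover contains few vertices of $R$.
Local improvement of a modulator appears in~\cite{GLLMW19} and in~\cite[Lemma~6.4]{JW22}.
Also, Bertram et al.~\cite{BHJK25} compute protrusion decompositions of topological-minor-free graphs by repeatedly shrinking the root bag.
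Our analysis works in all graphs because it compares the outcome to a minimum cover, not to a minimum modulator.

\paragraph{Subtracting instead of sampling.}
In each protrusion we list the lightest partial solution of every type, where types are defined directly from minor models.
A constant fraction of all listed sets then lies inside one optimal solution.
In place of drawing a random set from the list, {\bf we subtract the same amount of weight from every listed set}, and delete the vertices whose weight reaches zero.
The optimum drops by a constant fraction of the weight subtracted, so the analysis is a telescoping sum.
This step is in the spirit of the local-ratio method~\cite{BE85}.

\section{Preliminaries}

\paragraph{Graphs and weights.}
Graphs are simple, connected graphs are non-empty, and we identify a component with its vertex set.
For $A\sub V(G)$, the set $N(A)$ consists of the vertices outside $A$ that have a neighbor in $A$.
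We put $N[A]=A\cup N(A)$ and $\partial A=N(V(G)\sm A)$.
Neighborhoods always refer to the graph $G$.
A set $S$ \emph{separates} $A$ from $B$ if it meets every path from $A$ to $B$, including one-vertex paths.

For a function $w$ on vertices we write $w(A)=\sum_{v\in A}w(v)$.
Weights are positive rationals,\footnote{Real weights can be replaced by rational ones within a factor of 2, and vertices of weight zero can be deleted at once.} and running times omit a factor polynomial in their encoding length.
A \emph{solution} is a set $X$ such that $G-X$ has no minor from $\fcal$, and $\opt(G,w)$ is the least weight of a solution.

\paragraph{Treewidth.}
A \emph{tree decomposition} of $H$ consists of a tree $T$ and bags $\chi(t)\sub V(H)$, $t\in V(T)$, such that each edge lies in a bag and the nodes whose bags contain any given vertex form a non-empty subtree.
We have $\tw(H)\le\eta$ if there is a decomposition with bags of size at most $\eta+1$.
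This can be tested in time $|V(H)|^{\Oh(\eta)}$~\cite{ACP87}.
Recall that if a node $a$ lies on the path between $t$ and $t'$ in $T$, then $\chi(a)$ separates $\chi(t)$ from $\chi(t')$.
The next lemma is a form of the usual LCA-closure argument~\cite{FLMS12}.

\begin{lemma}\label{lem:tree}
Let $\tw(H)\le\eta$ and $D\sub V(H)$.
There is a family $\scal$ of at most $\max(1,2|D|)$ vertex sets, each of size at most $2\eta+2$, such that for every edge $uv$ of $H$ some $S\in\scal$ separates $\{u,v\}$ from $D$ in $H$.
\end{lemma}
\begin{proof}
For $D=\emptyset$ take $\scal=\{\emptyset\}$.
Otherwise fix a decomposition $(T,\chi)$ with bags of size at most $\eta+1$, and for each vertex of $D$ mark one node whose bag contains it.
Let $T_0$ be the smallest subtree containing the marked nodes.
It has at most $|D|$ leaves, hence fewer than $|D|$ nodes of degree at least three; mark these too.
The marked nodes cut $T_0$ into at most $2|D|$ paths without marked internal nodes (a one-node $T_0$ counts as one path).
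For each such path, with ends $a$ and $b$, put $\chi(a)\cup\chi(b)$ into $\scal$.

Given an edge $uv$, choose $t$ with $u,v\in\chi(t)$, and take one of our paths that contains the node of $T_0$ closest to $t$.
Every path in $T$ from $t$ to a marked node visits one of its ends $a,b$.
Thus $\chi(a)\cup\chi(b)$ separates $\{u,v\}$ from $D$.
\end{proof}

\paragraph{Minors and logic.}
Let $h$ be the largest number of vertices of a graph in $\fcal$, and assume that $V(F)\sub\{1,\dots,h\}$ for all $F\in\fcal$.
A \emph{coloring} of $U\sub V(G)$ is a tuple $(U_1,\dots,U_h)$ of disjoint subsets of $U$; they may be empty and need not cover $U$.
It is a \emph{model} of $F$ if $G[U_i]$ is connected for each $i\in V(F)$ and an edge joins $U_i$ to $U_j$ for each $ij\in E(F)$.
A set $X$ is a solution if and only if no coloring of $V(G)\sm X$ is a model of a graph from $\fcal$.
Connectivity and adjacency of vertex sets are expressible in monadic second-order logic (MSO), and hence so is being a solution.

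\begin{theorem}[\cite{ALS91,BPT92}, with~\cite{Bod96}]\label{thm:mso}
Fix an integer $t$ and an MSO formula $\varphi(Z,x_1,\dots,x_\ell)$.
Given a node-weighted graph $H$ with $\tw(H)\le t$ and vertices $b_1,\dots,b_\ell$, one can find a lightest $Z\sub V(H)$ with $H\models\varphi(Z,b_1,\dots,b_\ell)$, or report that there is none, in time $\Oh_{\varphi,t}(|V(H)|^{\Oh(1)})$.
\end{theorem}

\section{Finding a modulator hitting family}

In this section we prove Theorem~\ref{thm:cover}.
Fix $\eta\ge1$ and an $n$-vertex graph $G$ with $\tw(G)>\eta$, and set $r=2\eta+2$.

\begin{definition}
Let $S\sub V(G)$ and $|S|\le r$.
A component of $G-S$ is \emph{thin} if its treewidth is at most~$\eta$.
The \emph{patch} $P(S)$ is the union of $S$ and all thin components of $G-S$.

A \emph{cover} is a family of patches such that each edge of $G$ has both ends in one of them.
We denote the minimum size of a cover by $\tau$.
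\end{definition}

Covers exist, since an edge $uv$ lies in $P(\{u,v\})$.
A cover is non-empty because $G$ has an edge.
Its union is $V(G)$, because an isolated vertex belongs to every patch.

Each patch $P(S)$ is a $(3\eta+2)$-protrusion: we have $\partial P(S)\sub S$, and we can add $S$ to all bags in a decomposition of the thin components.
We will also use the following immediate consequence of the definition.

\begin{observation}\label{obs:absorb}
Suppose that $G[K]$ is connected and that $K$ meets $P(S)$ but avoids $S$.
Then $K$ lies in a thin component of $G-S$, and so $N[K]\sub P(S)$.
\end{observation}

We first show that in every cover a modulator must hit $\Omega(\tau/r)$ patches.

\begin{lemma}\label{lem:hit}
If a treewidth-$\eta$ modulator $X$ intersects exactly $k$ patches of some cover, then $\tau\le(2r+1)k$.
\end{lemma}
\begin{proof}
Let $P(S_1),\dots,P(S_k)$ be these patches; we have $k\ge1$ as $X\neq\emptyset$.
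Every edge with an end in $X$ lies in one of them.
Apply Lemma~\ref{lem:tree} to $H=G-X$ and $D=(S_1\cup\dots\cup S_k)\sm X$, obtaining a family $\scal$ of size at most $2rk$.
It suffices to show that each edge $uv$ that lies in no $P(S_i)$ lies in $P(S)$ for some $S\in\scal$.

Such an edge belongs to $H$, so some $S\in\scal$ separates $\{u,v\}$ from $D$ in $H$.
If $u,v\in S$, we are done.
Otherwise, say $u\notin S$, and let $K$ be the component of $H-S$ containing $u$.
The set $K$ avoids both $D$ and $X$, so it avoids every $S_i$.
Then it also avoids every $P(S_i)$, as otherwise Observation~\ref{obs:absorb} would give $u,v\in N[K]\sub P(S_i)$.
In particular, no edge joins $K$ to $X$.
Therefore $K$ is a component of $G-S$, and it is thin because it lies in $H$.
We conclude that $u,v\in N[K]\sub P(S)$.
\end{proof}

Next, we compute a cover that is not much larger than $\tau$.

\begin{lemma}\label{lem:search}
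A cover of size at most $\min\{n^2,\,(2^r+r)\tau\}$ can be found in time $n^{\Oh(\eta)}$.
\end{lemma}
\begin{proof}
Start with $R=V(G)$ and apply the following rule for as long as possible.
\begin{quote}
If $|S|\le r$ and $|R\cap P(S)|>r$, then replace $R$ with $R'=(R\sm P(S))\cup S$.
\end{quote}
Each application decreases $|R|$ and there are $n^{\Oh(\eta)}$ sets $S$ to try, so this takes time $n^{\Oh(\eta)}$.

We maintain the invariant that \emph{each component of $G-R$ lies in a thin component of $G-S'$ for some set $S'$ of size at most $r$.}
Initially there are no components.
After an application of the rule, consider a component $K$ of $G-R'$; note that it avoids $S$.
If $K$ meets $P(S)$, then Observation~\ref{obs:absorb} applies.
If not, then $K$ avoids $R$, so it lies in a component of $G-R$ and inherits the property.

From now on $R$ denotes the final set, so {\bf every patch contains at most $r$ vertices of $R$.}
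Let
\[
\ncal=\{N(K) : K \text{ is a component of } G-R\}\ \cup\ \{\{u,v\} : uv\in E(G[R])\}.
\]
By the invariant, each component $K$ of $G-R$ has treewidth at most $\eta$ and satisfies $N(K)\sub R\cap P(S')$ for some $S'$.
Hence $|N(K)|\le r$, and $K$ is a thin component of $G-N(K)$.
The patch $P(N(K))$ thus contains all edges with an end in $K$.
It follows that $\{P(S):S\in\ncal\}$ is a cover, of size at most $|\ncal|\le n+\binom n2\le n^2$.

Finally, we compare $\ncal$ with a minimum cover $P(S_1),\dots,P(S_\tau)$.
At most $r\tau$ components of $G-R$ meet $S_1\cup\dots\cup S_\tau$.
Any other component $K$ meets some $P(S_i)$, and then $N(K)\sub R\cap P(S_i)$ by Observation~\ref{obs:absorb}.
Each edge of $G[R]$ lies in some $R\cap P(S_i)$ as well.
Since $R\cap P(S_i)$ has at most $2^r$ subsets, we get $|\ncal|\le r\tau+2^r\tau$.
\end{proof}

Theorem~\ref{thm:cover} follows.
Indeed, if $\pcal$ is the cover from Lemma~\ref{lem:search} and a treewidth-$\eta$ modulator intersects $k$ of its patches, then Lemma~\ref{lem:hit} gives
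\[
|\pcal|\le(2^r+r)\,\tau\le(2^r+r)(2r+1)\,k=2^{\Oh(\eta)}\cdot k.
\]

\section{Listing partial solutions}

We now show that an optimal solution can intersect a protrusion in only one of a few ways.
The lemma below plays the role of the exhaustive families in~\cite{W25}, which go back to~\cite{JKW21,KLPRRSS16}.
The types in its proof are a variant of the folios of Robertson and Seymour~\cite{GM13}.
Call a weight function \emph{generic} if distinct vertex sets have distinct weights; the optimal solution is then unique.

\begin{lemma}\label{lem:list}
For each finite $\fcal$ and $s\ge1$ there is a constant $q$ with the following property.
Given an $n$-vertex graph $G$ with generic weights and an $s$-protrusion $A$, one can compute in time $\Oh_{\fcal,s}(n^{\Oh(1)})$ a family $\acal$ of at most $q$ subsets of $A$ such that the optimal solution $X$ satisfies $X\cap A\in\acal$.
\end{lemma}
\begin{proof}
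The \emph{pattern} of a coloring $(U_1,\dots,U_h)$ of $A$ records:
\begin{enumerate}[(i),nosep]
\item for each $i$, the family $\{K\cap\partial A : K\text{ is a component of }G[U_i]\}$;
\item for each $i$, whether $G[U_i]$ is connected;
\item for each $i\ne j$, whether an edge joins $U_i$ to $U_j$.
\end{enumerate}
To specify a pattern it is enough to color $\partial A$, partition it, and give $2h+h^2$ further bits.
So there are at most $p=(h+1)^s\cdot s^s\cdot 2^{2h+h^2}$ patterns.

We claim that {\bf a model $(U_i)$ of $F\in\fcal$ in $G$ remains a model when its part $(U_i\cap A)$ is replaced by a coloring $(U_i')$ of $A$ with the same pattern.}
By (i), colors change only in $A\sm\partial A$.
An edge not contained in $A$ has no end there, so together with (iii) this preserves all adjacencies.
For connectivity, fix $i\in V(F)$.
If some component of $G[U_i\cap A]$ avoids $\partial A$, then it is the whole of $U_i$, and the new set $U_i'$ is connected by (ii).
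Otherwise, by (i), all components of $G[U_i\cap A]$ and of $G[U_i']$ meet $\partial A$, and both graphs connect the same pairs of vertices of $\partial A$.
Every passage of a path through $U_i\cap A$ can thus be rerouted through $U_i'$, and the new set is again connected.
This proves the claim.

Define the \emph{type} of $Z\sub A$ as the set of patterns of the colorings of $A$ that avoid $Z$.
There are at most $q=2^p$ types.
Having a given type is an MSO property of $Z$ in $G[A]$, with the vertices of $\partial A$ as parameters.
For every type that occurs, we find the lightest set of this type using Theorem~\ref{thm:mso} and put it into $\acal$.

Let $Z\in\acal$ have the same type as $X\cap A$, and let $X'=(X\sm A)\cup Z$.
By the claim, a model avoiding $X'$ could be turned into a model avoiding $X$.
Hence $X'$ is a solution.
It is not heavier than $X$, so $X'=X$ and $Z=X\cap A$.
\end{proof}

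\section{The approximation algorithm}

Fix a finite family $\fcal$ that includes a planar graph and let $\eta=\eta(\fcal)$.
We first describe a single round of weight reduction.
The additive term below comes from rounding, which serves only to keep the numbers short.

\begin{lemma}\label{lem:step}
There is a constant $c$, depending only on $\fcal$, with the following property.
Given an $n$-vertex graph $G$ with $\tw(G)>\eta$ and positive integer weights $w$, one can compute in time $\Oh_\fcal(n^{\Oh(\eta)})$ an integer function $\delta$ on $V(G)$ such that $0\le\delta\le w$, some vertex $v$ has $\delta(v)=w(v)$, and some optimal solution $X$ satisfies
\[
\delta(V(G))\le c\cdot\delta(X)+n.
\]
\end{lemma}
\begin{proof}
To break ties, number the vertices $v_1,\dots,v_n$ and put $w^*(v_j)=2^nw(v_j)+2^{j-1}$.
These weights are generic, and the optimal solution $X$ for $w^*$ is also optimal for $w$.

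Compute an $(\eta,3\eta+2,c_0)$-modulator hitting family $\pcal$ using Theorem~\ref{thm:cover}, and apply Lemma~\ref{lem:list} with weights $w^*$ to each $A\in\pcal$.
Let $Y_1,\dots,Y_m$ be all the non-empty sets returned, listed with repetitions, so $m\le q|\pcal|$.
As $X$ is a treewidth-$\eta$ modulator, it intersects at least $|\pcal|/c_0$ sets $A\in\pcal$, and each of them contributes $X\cap A$ to the list.
Hence $m\ge1$ and, for $c=c_0q$, at least $m/c$ entries of the list are subsets of $X$.

Define
\[
y(v)=\eps\sum_{i\,:\,v\in Y_i}\frac{w(v)}{w(Y_i)},
\]
where $\eps>0$ is the largest number for which $y\le w$.
In other words, each entry $Y_i$ spreads the amount $\eps$ over its own vertices.
Therefore $y(V(G))=\eps m$ and $y(X)\ge\eps m/c$.
Put $\delta(v)=\lceil y(v)\rceil$.
Since $w$ is integral we have $\delta\le w$, and the choice of $\eps$ gives equality at some vertex.
Finally, $\delta(V(G))\le y(V(G))+n\le c\cdot y(X)+n\le c\cdot\delta(X)+n$.
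\end{proof}

We repeat such rounds until the treewidth is small and then solve the remaining instance exactly.

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
If $\tw(G)\le\eta$, then Theorem~\ref{thm:mso} finds an optimal solution, so assume $\tw(G)>\eta$.
Scale the weights $w$ so that they are integers not smaller than $n^2$.
Every solution is non-empty, hence $\opt(G,w)\ge n^2$.

Set $(G_0,w_0)=(G,w)$.
While $\tw(G_i)>\eta$, compute $\delta_i$ for $(G_i,w_i)$ by Lemma~\ref{lem:step}, put $w_{i+1}=w_i-\delta_i$, and obtain $G_{i+1}$ by deleting the vertices whose weight has become zero.
Every round deletes a vertex, so the process ends with a graph $G_t=G-Z$ for some $t\le n$.
Using Theorem~\ref{thm:mso}, find an optimal solution $Z'$ in $G_t$ under the original weights $w$, and return the solution $Z\cup Z'$.
The total running time is $\Oh_\fcal(n^{\Oh(\eta)})$.

The restriction of a solution to an induced subgraph is a solution there.
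This gives $w(Z')\le\opt(G,w)$.
For the optimal solution $X_i$ of $(G_i,w_i)$ from Lemma~\ref{lem:step}, it also gives
\[
\opt(G_{i+1},w_{i+1})\le w_i(X_i)-\delta_i(X_i)=\opt(G_i,w_i)-\delta_i(X_i).
\]
Summing over all rounds, we get $\sum_{i<t}\delta_i(X_i)\le\opt(G,w)$.
Each vertex of $Z$ has lost its entire weight, so
\[
w(Z)\le\sum_{i<t}\delta_i(V(G_i))\le c\sum_{i<t}\delta_i(X_i)+n^2\le(c+1)\cdot\opt(G,w).
\]
Thus $Z\cup Z'$ is a $(c+2)$-approximate solution.
Here $c=2^{\Oh(\eta)}\cdot2^p$, where $p=2^{\Oh(h^2+\eta\log\eta)}$ is the bound on the number of patterns for $s=3\eta+2$.
\end{proof}

\section{Conclusion}

Modulator hitting families arise from approximating a covering problem, and they can be used without randomness.
The single-exponential FPT algorithm of~\cite{W25} treats the hitting family as a black box, so our construction can be substituted there as well.

Two other questions from~\cite{W25} are not resolved here: whether the exponent in the running time can be made independent of $\eta$, and whether the approximation factor can be made a slowly growing function of $\eta$.
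Each of them now points to one place in the proof.
For the first, it would suffice to find a patch with more than $r$ vertices of a given set $R$, if there is one, in time $\Oh_\eta(n^{\Oh(1)})$, as treewidth can be tested within this bound~\cite{Bod96}.
For the second, Lemma~\ref{lem:hit} shows that a minimum cover is an $(\eta,3\eta+2,4\eta+5)$-modulator hitting family, so the main loss lies in the number of types.
Can a much shorter list of approximately optimal partial solutions take the place of Lemma~\ref{lem:list}?

\begin{thebibliography}{99}
\small

\bibitem{ALMSZ18}
A.~Agrawal, D.~Lokshtanov, P.~Misra, S.~Saurabh, and M.~Zehavi.
Polylogarithmic approximation algorithms for weighted-$\mathcal{F}$-deletion problems.
In \emph{APPROX/RANDOM}, 2018.

\bibitem{ACP87}
S.~Arnborg, D.~G. Corneil, and A.~Proskurowski.
Complexity of finding embeddings in a $k$-tree.
\emph{SIAM J. Algebraic Discrete Methods}, 8(2), 1987.

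\bibitem{ALS91}
S.~Arnborg, J.~Lagergren, and D.~Seese.
Easy problems for tree-decomposable graphs.
\emph{J. Algorithms}, 12(2), 1991.

\bibitem{BBF99}
V.~Bafna, P.~Berman, and T.~Fujito.
A 2-approximation algorithm for the undirected feedback vertex set problem.
\emph{SIAM J. Discrete Math.}, 12(3), 1999.

\bibitem{BE85}
R.~Bar-Yehuda and S.~Even.
A local-ratio theorem for approximating the weighted vertex cover problem.
\emph{Annals of Discrete Mathematics}, 25, 1985.

\bibitem{BST23}
J.~Baste, I.~Sau, and D.~M. Thilikos.
Hitting minors on bounded treewidth graphs. IV. An optimal algorithm.
\emph{SIAM J. Comput.}, 52(4), 2023.

\bibitem{BG96}
A.~Becker and D.~Geiger.
Optimization of Pearl's method of conditioning and greedy-like approximation algorithms for the vertex feedback set problem.
\emph{Artificial Intelligence}, 83(1), 1996.

\bibitem{BHJK25}
C.~Bertram, D.~Haun, M.~V. Jensen, and T.~Korhonen.
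Dynamic meta-kernelization.
arXiv:2511.03461, 2025.

\bibitem{Bod96}
H.~L. Bodlaender.
A linear-time algorithm for finding tree-decompositions of small treewidth.
\emph{SIAM J. Comput.}, 25(6), 1996.

\bibitem{BPT92}
R.~B. Borie, R.~G. Parker, and C.~A. Tovey.
Automatic generation of linear-time algorithms from predicate calculus descriptions of problems on recursively constructed graph families.
\emph{Algorithmica}, 7, 1992.

\bibitem{FJP10}
S.~Fiorini, G.~Joret, and U.~Pietropaoli.
Hitting diamonds and growing cacti.
In \emph{IPCO}, 2010.

\bibitem{FLMS12}
F.~V. Fomin, D.~Lokshtanov, N.~Misra, and S.~Saurabh.
Planar $\mathcal{F}$-deletion: Approximation, kernelization and optimal FPT algorithms.
In \emph{FOCS}, 2012.

\bibitem{GLLMW19}
A.~Gupta, E.~Lee, J.~Li, P.~Manurangsi, and M.~Włodarczyk.
Losing treewidth by separating subsets.
In \emph{SODA}, 2019.

\bibitem{JKW21}
B.~M.~P. Jansen, J.~J.~H. de~Kroon, and M.~Włodarczyk.
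Vertex deletion parameterized by elimination distance and even less.
In \emph{STOC}, 2021.

\bibitem{JW22}
B.~M.~P. Jansen and M.~Włodarczyk.
Lossy planarization: A constant-factor approximate kernelization for planar vertex deletion.
arXiv:2202.02174, 2022.

\bibitem{KLPRRSS16}
E.~J. Kim, A.~Langer, C.~Paul, F.~Reidl, P.~Rossmanith, I.~Sau, and S.~Sikdar.
Linear kernels and single-exponential algorithms via protrusion decompositions.
\emph{ACM Trans. Algorithms}, 12(2), 2016.

\bibitem{KLT21}
E.~J. Kim, E.~Lee, and D.~M. Thilikos.
A constant-factor approximation for weighted bond cover.
In \emph{APPROX/RANDOM}, 2021.

\bibitem{GM5}
N.~Robertson and P.~D. Seymour.
Graph minors. V. Excluding a planar graph.
\emph{J. Combin. Theory Ser. B}, 41(1), 1986.

\bibitem{GM13}
N.~Robertson and P.~D. Seymour.
Graph minors. XIII. The disjoint paths problem.
\emph{J. Combin. Theory Ser. B}, 63(1), 1995.

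\bibitem{GM20}
N.~Robertson and P.~D. Seymour.
Graph minors. XX. Wagner's conjecture.
\emph{J. Combin. Theory Ser. B}, 92(2), 2004.

\bibitem{W25}
M.~Włodarczyk.
Losing treewidth in the presence of weights.
In \emph{SODA}, pages 3743--3761, 2025. arXiv:2410.06343.

\end{thebibliography}

\end{document}
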